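\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\mc}{\mathcal}
\newcommand{\mminus}{\backslash\backslash}
\newcommand{\from}{\colon\thinspace}

\begin{document}
\sloppy

\title{Compressible pseudo-Anosov surfaces in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30, 57K20, 57M60}
\keywords{pseudo-Anosov surface, Goeritz group, compression body, limit set}

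\begin{abstract}
We characterize the two-sided surfaces in a closed orientable irreducible $3$--manifold on which some homeomorphism of the manifold acts as a pseudo-Anosov map. This removes the incompressibility hypothesis from a theorem of Manning and Neofytidis. For Heegaard splittings of arbitrary closed orientable $3$--manifolds, we show that the Goeritz group contains a pseudo-Anosov element exactly when the limit sets of the two handlebodies share a badly approximable lamination. For weakly reducible splittings this becomes a condition on four disks. We also construct strongly irreducible examples in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Rodriguez-Hertz, Rodriguez-Hertz and Ures~\cite{RHRHU} determined the irreducible $3$--manifolds that contain an invariant torus with Anosov dynamics, and showed that such a torus is always incompressible. Manning and Neofytidis~\cite{MN} took up the same problem in higher genus. Let $M$ be a closed orientable $3$--manifold, and let $\Sigma\subset M$ be a closed connected two-sided surface of genus $g\ge2$. We call $\Sigma$ a \emph{pseudo-Anosov surface} if some homeomorphism $f$ of $M$ preserves $\Sigma$ and restricts to a pseudo-Anosov map on it. We then say that $f$ \emph{realizes} $\Sigma$.

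In higher genus, incompressibility is no longer automatic. The classification in~\cite{MN} assumes it, and the compressible case is left open there. For Heegaard surfaces this case is~\cite[Question 1]{MN}, and it was posed earlier by Johnson and Rubinstein~\cite{JR}.

In this paper we remove the assumption. A \emph{meridian} is an essential simple closed curve in $\Sigma$ that bounds a disk whose interior misses $\Sigma$. We keep track of the side of $\Sigma$ on which the disk lies. A measured lamination $\lambda$ is a \emph{limit of meridians} on a given side if its class lies in the closure of those meridians in $\PML(\Sigma)$. We call $\lambda$ \emph{badly approximable} if
\[ \inf_c\ \ell(c)\, i(c,\lambda)>0, \]
where $c$ ranges over essential simple closed curves and $\ell$ is length in a fixed hyperbolic metric. The choice of metric does not matter. On a flat torus the same formula describes the badly approximable slopes. Our main result is the following.

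\begin{theorem}\label{thm:main}
Let $M$ be a closed orientable irreducible $3$--manifold. A closed connected two-sided surface $\Sigma\subset M$ of genus at least two is pseudo-Anosov if and only if
\begin{enumerate}
\item\label{itm:fiber} $\Sigma$ is a fiber of a fibration of $M$ with pseudo-Anosov monodromy; or
\item\label{itm:horizontal} $\Sigma$ is horizontal in a Seifert fibration of $M$ whose base orbifold admits a pseudo-Anosov map; or
\item\label{itm:both} $\Sigma$ compresses on both sides, and some badly approximable lamination is a limit of meridians on each side; or
\item\label{itm:one} $\Sigma$ compresses on one side and bounds a twisted $I$--bundle on the other, and some badly approximable lamination that is invariant under the involution of the bundle is a limit of meridians.
\end{enumerate}
\end{theorem}

Items~\eqref{itm:fiber} and~\eqref{itm:horizontal} are the incompressible cases, which are due to~\cite{MN}. In~\eqref{itm:both} and~\eqref{itm:one} the lamination is not assumed to be fixed by any mapping class of infinite order. Item~\eqref{itm:both} does not need irreducibility:

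\begin{theorem}\label{thm:bicompressible}
Let $M$ be any closed orientable $3$--manifold, and suppose that $\Sigma$ compresses on both sides. Then $\Sigma$ is pseudo-Anosov if and only if some badly approximable lamination is a limit of meridians on each side. In that case $\Sigma$ is realized by a homeomorphism supported in a regular neighborhood of the union of $\Sigma$ and finitely many compressing disks.
\end{theorem}

The \emph{Goeritz group} of a Heegaard splitting consists of the mapping classes of the Heegaard surface that extend over both handlebodies. Theorem~\ref{thm:bicompressible} answers~\cite[Question 1]{MN}: this group contains a pseudo-Anosov element exactly when the limit sets of the handlebodies share a badly approximable lamination.

The closest earlier result is due to Biringer, Johnson and Minsky~\cite{BJM}, with other proofs in~\cite{Ack,MS}. It says that if the attracting lamination of a \emph{given} pseudo-Anosov map is a limit of meridians, then a power of the map extends over some nontrivial compression body. This need not be the whole side. We therefore have two things to do: produce a pseudo-Anosov map from a lamination, and replace a map that extends only partially by one that extends over $M$. The first step adapts the use of minimal limiting compression bodies in~\cite{BJM}. The second is Theorem~\ref{thm:local}.

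When there are disjoint disks on opposite sides, the criterion can be made explicit. A \emph{weakly reducing pair} $(a,b)$ consists of disjoint, possibly equal, meridians on opposite sides. It is \emph{degenerate} if one of the curves is nonseparating and lies in a one-holed torus bounded by the other. A surface that compresses on both sides is \emph{weakly reducible} if it has a weakly reducing pair, and \emph{strongly irreducible} otherwise. We use these terms for Heegaard tori as well.

\begin{theorem}\label{thm:weak}
Let $\Sigma$ be a weakly reducible surface of genus at least two in a closed orientable $3$--manifold.
\begin{enumerate}
\item\label{itm:fill} $\Sigma$ is pseudo-Anosov if and only if the curves in its nondegenerate weakly reducing pairs fill $\Sigma$.
\item\label{itm:four} If $\Sigma$ is a Heegaard surface, then it is pseudo-Anosov if and only if it has two weakly reducing pairs made up of four distinct nonseparating curves.
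\item\label{itm:reducible} If $\Sigma$ is a reducible Heegaard surface, then it fails to be pseudo-Anosov if and only if it is the connected sum of the Heegaard torus of $S^1\times S^2$ and a strongly irreducible Heegaard surface.
\end{enumerate}
\end{theorem}

Johnson and Rubinstein~\cite{JR} proved that stabilized splittings are pseudo-Anosov, with the exception in~\eqref{itm:reducible} to be allowed for in genus two, and Long~\cite{Long} gave an irreducible example. The Goeritz groups of reducible genus two splittings are known explicitly~\cite{CK}. One might hope that Theorem~\ref{thm:weak} accounts for all pseudo-Anosov Heegaard surfaces. This fails in every genus.

\begin{theorem}\label{thm:strong}
For each $g\ge2$, infinitely many closed orientable $3$--manifolds contain a strongly irreducible pseudo-Anosov Heegaard surface of genus $g$. They can be chosen spherical if $g=2$ and hyperbolic if $g\ge3$.
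\end{theorem}

These splittings have Hempel distance two. Distance at least four forces a finite Goeritz group~\cite{Joh}, and the preprint~\cite{Zou} states the same for distance three.

For strongly irreducible surfaces our criterion is not an algorithm. We also do not extend to compressible surfaces the assertion of~\cite{MN} about partially pseudo-Anosov homeomorphisms.

\subsection*{Outline of the paper}
Section~\ref{sec:background} collects background on laminations, disk sets and twists. Section~\ref{sec:local} shows that a partial pseudo-Anosov symmetry can be traded for one that is trivial on the inner boundary. Theorems~\ref{thm:main} and~\ref{thm:bicompressible} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:weak} in Section~\ref{sec:weak}, and Theorem~\ref{thm:strong} in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

A \emph{curve} is an essential simple closed curve, usually taken up to isotopy. We write $T_c$ for the Dehn twist about $c$, and $\Mod(\Sigma)$ for the orientation-preserving mapping class group.

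\subsection{Mapping classes and laminations}

\begin{theorem}[Ivanov~\cite{Iv}]\label{thm:ivanov}
Let $G<\Mod(\Sigma)$. If every curve has infinite $G$--orbit, then $G$ contains a pseudo-Anosov element. If $G$ contains a pseudo-Anosov element, then so does every infinite normal subgroup of $G$.
\end{theorem}

We use two further standard facts. The centralizer of a pseudo-Anosov class is virtually cyclic~\cite{McC}. If a multitwist has nonzero exponent on a curve $a$, then every curve that crosses $a$ has infinite orbit under it~\cite{Iv}.

Let $\mc Q$ be the space of pairs $q=(\lambda,\nu)$ of measured laminations such that $i(\lambda,\nu)=1$ and no nonzero measured lamination has zero intersection with both. Put
\[ |c|_q=i(c,\lambda)+i(c,\nu),\qquad q_t=(e^t\lambda,e^{-t}\nu), \]
and let $\mc Q_\epsilon$ be the set of $q$ with $|c|_q\ge\epsilon$ for all curves $c$. By~\cite{GM}, $\mc Q$ is the space of unit area quadratic differentials. So the extended mapping class group acts properly discontinuously on $\mc Q$, and $\Mod(\Sigma)$ acts cocompactly on the closed set $\mc Q_\epsilon$ by Mumford's compactness theorem. As $q$ ranges over a compact set, $|c|_q$ is uniformly comparable to $\ell(c)$.

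A measured lamination that meets every curve is minimal and filling. This applies to $\lambda$ if $\lambda$ is badly approximable, or if $q_t\in\mc Q_\epsilon$ for all $t\ge0$.

\begin{lemma}\label{lem:BA}
The attracting lamination of a pseudo-Anosov map is badly approximable. If $\lambda$ is badly approximable and $\nu$ is a weighted multicurve with $i(\lambda,\nu)=1$, then $q=(\lambda,\nu)$ satisfies $q_t\in\mc Q_\epsilon$ for some $\epsilon>0$ and all $t\ge0$.
\end{lemma}
\begin{proof}
If $\lambda$ and $\nu$ are the two laminations of a pseudo-Anosov map, then $q_t$ is periodic modulo that map, so it lies in some $\mc Q_\epsilon$ for all real $t$. Minimizing over $t$ gives $4\,i(c,\lambda)\,i(c,\nu)\ge\epsilon^2$. Since $i(c,\nu)$ is at most a constant times $\ell(c)$, the first statement follows. For the second, $q\in\mc Q$ because $\lambda$ is minimal and filling, and for $t\ge0$ we have
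\[ |c|_{q_t}\ge\tfrac12\bigl(e^t i(c,\lambda)+e^{-t}|c|_q\bigr)\ge\bigl(i(c,\lambda)\,|c|_q\bigr)^{1/2}. \qedhere\]
\end{proof}

\subsection{Disk sets}

Given a multicurve $\alpha\subset\Sigma$, attach $2$--handles to $\Sigma\times I$ along $\alpha\times\{0\}$ and cap off the spheres. The result is a \emph{compression body} $C$, with outer boundary $\Sigma\times\{1\}$. It is \emph{nontrivial} if $\alpha\neq\emptyset$. Its meridians are the curves in the normal closure of $\alpha$. We denote this set by $\mc D[\alpha]$ and call it a \emph{disk set}. A mapping class extends over $C$ if and only if it preserves $\mc D[\alpha]$, and the extension is unique up to isotopy; see~\cite{Bon,BV}. If $\alpha$ is a single curve, then $\alpha$ is either the only meridian or the only nonseparating meridian of $C$.

A sequence of sets of curves $\mc D_n$ \emph{converges} to $\mc D_\infty$ if each curve of $\mc D_\infty$ lies in all but finitely many $\mc D_n$, and each other curve lies in only finitely many. Every sequence has a convergent subsequence. The next lemma is a combinatorial form of an argument in~\cite{BJM}.

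\begin{lemma}\label{lem:limit}
Let $\mc D_n$ be the set of meridians of a $3$--manifold $X_n$ on a boundary component identified with $\Sigma$, and suppose that $\mc D_n\to\mc D_\infty$. Then $\mc D_\infty=\mc D[\alpha]$ for every maximal multicurve $\alpha\subset\mc D_\infty$, and $\mc D_\infty\subset\mc D_n$ for all large $n$.
\end{lemma}
\begin{proof}
For large $n$ we have $\alpha\subset\mc D_n$, and hence $\mc D[\alpha]\subset\mc D_n$ by Dehn's lemma. It remains to show that each $b\in\mc D_\infty$ lies in $\mc D[\alpha]$. We induct on $i(b,\alpha)$. If this is zero, then $b\in\alpha$. Otherwise, choose disks in $X_n$ bounded by $b$ and by $\alpha$ that meet only in arcs. An outermost arc in a disk of $\alpha$ gives a subarc of $\alpha$ along which $b$ can be surgered into two curves $b_1,b_2\in\mc D_n$, each meeting $\alpha$ fewer times. There are finitely many such subarcs, so the same one works for infinitely many $n$. Thus $b_1,b_2\in\mc D_\infty$. By induction they lie in the normal closure of $\alpha$, and so does $b$.
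\end{proof}

Applied to a constant sequence, the lemma shows that the sets $\mc D^+$ and $\mc D^-$ of meridians on the two sides of $\Sigma\subset M$ are disk sets. Define the \emph{height} $\operatorname{ht}(\mc D)$ of a disk set to be the largest number of curves in a multicurve contained in $\mc D$; compare~\cite{BV}. The lemma also shows that nested disk sets of equal height are equal.

\subsection{Twists}

Suppose that curves $x,x'$ cobound an annulus on one side of $\Sigma$. Twisting along the annulus extends $T_xT_{x'}^{-1}$ over that side. Similarly, the twist about a meridian extends over the side of its disk. The next construction appears in~\cite{JR}, and is called an \emph{eyeglass twist} in~\cite{FS}.

\begin{lemma}\label{lem:eyeglass}
Let $S$ be a closed, possibly one-sided, surface in an orientable $3$--manifold, and let $P\subset S$ be an oriented pair of pants with boundary $a\cup b\cup d$. Suppose that $a$ and $b$ bound disjoint disks whose interiors miss $S$ and which leave $P$ on opposite sides. Then $T_dT_a^{-1}T_b^{-1}$ extends to a homeomorphism supported near $P$ and the two disks.
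\end{lemma}
\begin{proof}
On the side of the disk bounded by $a$, the twist $T_a$ extends. That disk together with $P$ gives an annulus from $b$ to $d$, so $T_dT_b^{-1}$ extends too. The other side is symmetric.
\end{proof}

\section{Making a pseudo-Anosov map trivial on the inner boundary}\label{sec:local}

Throughout this section we make the following assumption.

\begin{assumption}\label{ass:N}
$N=C\cup_\Sigma C'$, where $C$ is a nontrivial compression body with outer boundary $\Sigma$, and $C'$ is either another such compression body or an orientable twisted $I$--bundle with boundary $\Sigma$.
\end{assumption}

Let $\Gamma<\Mod(\Sigma)$ be the group of classes that extend over both $C$ and $C'$. Restricting the extension to $\partial N$ gives a homomorphism $\rho\from\Gamma\to\Mod(\partial N)$. Let $K$ be its kernel. The goal of the section is the following.

\begin{theorem}\label{thm:local}
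If $\Gamma$ contains a pseudo-Anosov element, then so does $K$.
\end{theorem}

\subsection{Annuli and horizontal position}

We say that an $I$--bundle $J\subset N$ is \emph{proper} if $J\cap\partial N$ is its horizontal boundary. A surface is \emph{horizontal} in $J$ if it is locally a union of level sets of the $I$--coordinate. The next two lemmas hold for any compact orientable irreducible $N$.

\begin{lemma}\label{lem:johannson}
Suppose that $\partial N$ is incompressible, and let $\Psi$ be a homeomorphism of $N$ whose restriction to $\partial N$ has infinite order up to isotopy. Then there are a connected $\pi_1$--injective proper $I$--bundle $J\subset N$ and a product $h$ of twists along essential vertical annuli in $J$, such that the class of $h|_{\partial N}$ has infinite order and commutes with a nonzero power of the class of $\Psi|_{\partial N}$.
\end{lemma}
\begin{proof}
By Johannson~\cite[Corollary 27.6]{Jo}, twists along essential annuli and tori generate a finite index subgroup of the mapping class group of $N$. Twists along tori are trivial on $\partial N$, and essential annuli can be isotoped into the characteristic submanifold. So a power of $\Psi$ acts on $\partial N$ as a commuting product $\prod_X h_X$. Here $X$ runs over the components of the characteristic submanifold, and $h_X$ is a product of twists along annuli in $X$. Some $h_X$ has infinite order on $\partial N$.

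If this $X$ is an $I$--bundle, its essential annuli are vertical, and we take $J=X$ and $h=h_X$. This includes the case in which $N$ is an $I$--bundle over a torus or a Klein bottle. Otherwise $X$ is Seifert fibered, and the annuli are unions of fibers. Their twists act on $\partial N$ as multitwists about fibers, so these actions commute. One of them has infinite order. Let $h$ be that twist, and let $J$ be a neighborhood of its annulus.
\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $J\subset N$ be a proper $I$--bundle over a possibly disconnected surface $B$, and let $F$ be a closed surface in the interior of $N$.
\begin{enumerate}
\item If $F$ is incompressible and has no sphere components, then it can be isotoped to be horizontal in $J$. One-sided components are allowed.
\item If $F$ is a strongly irreducible Heegaard surface, then it can be isotoped to be horizontal in $J$, except possibly for one tube joining sheets over a disk in $B$.
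\end{enumerate}
In both cases, twists along vertical annuli in $J$ can then be chosen to preserve $F$.
\end{lemma}
\begin{proof}
Triangulate $B$, so that $J$ is a union of prisms, and order the vertices of $J$. Divide each vertical square by the diagonal from its least vertex, and cone each prism from its least vertex. This triangulates $J$ with all vertices on $\partial N$. Extend the triangulation to $N$.

In the first case $F$ is isotopic to a normal surface, by Haken's normalization. In the second we use the theorem of Rubinstein and Stocking~\cite{Rub,Sto}; see also~\cite{BDS}. It says that a strongly irreducible Heegaard surface in a triangulated compact orientable irreducible $3$--manifold is isotopic to a surface that is normal except for at most one piece. That piece is an octagon, or two normal disks joined by an unknotted tube.

In a tetrahedron of $J$, any edge that joins two vertices at the same end of a prism lies in $\partial N$, and so misses $F$. This excludes octagons and leaves only one normal disk type, namely that of a level set of the prism. So $F$ is horizontal apart from the possible tube. Finally, move each vertical annulus off the disk over which the tube lies, and twist it level by level.
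\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Let $\psi\in\Gamma$ be pseudo-Anosov. By Theorem~\ref{thm:ivanov} it is enough to show that $K$ is infinite. We suppose that $K$ is finite and derive a contradiction. Note that $\rho(\psi)$ then has infinite order. Whenever $N$ is known to be irreducible with incompressible boundary, we let $J$ and $h$ be given by Lemma~\ref{lem:johannson} for an extension of $\psi$, and we let $B$ be the base of $J$.

\begin{claim}\label{claim}
Every $\theta\in\Gamma$ with $\rho(\theta)=[h|_{\partial N}]$ is pseudo-Anosov.
\end{claim}
\begin{proof}
For some $n\ne0$, all the commutators $[\theta^j,\psi^n]$ lie in $K$. Two of them coincide, so a nonzero power of $\theta$ commutes with $\psi^n$. Since $\theta$ has infinite order and the centralizer of $\psi^n$ is virtually cyclic, $\theta$ is pseudo-Anosov.
\end{proof}

In each case below, we either find an element of infinite order in $K$ or contradict the claim.

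\subsubsection{Two compression bodies}

Suppose first that $\Sigma$ has a weakly reducing pair $(a,b)$ in $N$. If $a=b$, then $T_a\in K$. Otherwise, join $a$ to $b$ by an arc and apply Lemma~\ref{lem:eyeglass} to a neighborhood $P$ of the union. The resulting multitwist lies in $K$. It has infinite order, because $d$ can cancel at most one of $a$ and $b$.

So $\Sigma$ is strongly irreducible. By the lemmas of Haken and Casson--Gordon~\cite{CG}, $N$ is irreducible with incompressible boundary. By Lemma~\ref{lem:horizontal} we may assume that $h$ preserves $\Sigma$. Put $\theta=[h|_\Sigma]$. As $\theta$ is nontrivial, $\Sigma$ meets $J$.

If $\partial B\ne\emptyset$, then $\theta$ fixes the curves in which $\Sigma$ meets the vertical boundary of $J$, and these are essential. If $\partial B=\emptyset$, then $J=N$. The tube must be present in this case, because $\Sigma$ is compressible. Its meridian is fixed by $\theta$, and it is essential because there are no horizontal spheres. Either way, Claim~\ref{claim} is contradicted.

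\subsubsection{A twisted $I$--bundle}\label{sss:onesided}

Now let $C'$ be a twisted $I$--bundle with core $S$ and involution $\tau$. The classes that extend over $C'$ are those that commute with $\tau$, and they can be identified with the mapping classes of $S$~\cite{BC}. Since $S$ carries a pseudo-Anosov map, $\chi(S)\le-2$; see~\cite[\S2.1]{MN}. A \emph{compressing curve} of $S$ is a curve that bounds no disk in $S$ but bounds a disk in $N$ whose interior misses $S$.

\smallskip
\emph{Case 1: $S$ has no compressing curve.} An essential sphere or a compressing disk for $\partial N$ could be surgered off $S$, and would then lie in $C$. This is impossible, so $N$ is irreducible with incompressible boundary. By Lemma~\ref{lem:horizontal} we may assume that $S$ is horizontal in $J$ and is preserved by $h$. If $J=N$, then $S$ is the zero section and $C$ is trivial. So $\partial B\neq\emptyset$. As before, $h$ fixes the homotopically nontrivial curves in which $S$ meets the vertical boundary of $J$. This contradicts Claim~\ref{claim}.

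\smallskip
\emph{Case 2: $S$ has a nonseparating compressing curve $a$.} Choose a one-sided simple loop that crosses $a$ once. Two parallel copies of $a$, joined along this loop, satisfy the hypothesis of Lemma~\ref{lem:eyeglass}. The third curve $d$ bounds a one-holed Klein bottle, whose complement has negative Euler characteristic. So the eyeglass twist is an element of infinite order in $K$.

\smallskip
\emph{Case 3: some compressing curve bounds a M\"obius band.} Then $(N,S)$ is the connected sum of $(\bR P^3,\bR P^2)$ with a pair $(N_0,S_0)$, where $\chi(S_0)<0$. Slide the first summand around a nontrivial orientation-preserving loop in $S_0$. By the Birman exact sequence, this gives an element of infinite order in $K$.

\smallskip
\emph{Case 4: none of the above.} Choose a compressing curve $a$. If some compressing curve cuts off an orientable subsurface, choose $a$ to cut off one of least genus. Compressing along $a$ gives surfaces $S_1$ and $S_2$, with $S_1$ one-sided and $\chi(S_i)\le0$. We recover $S$ by tubing these surfaces along an arc $t$. The compressing disk gives a meridian $\tilde a$ of $C$.

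If $S_i$ is one-sided, let $N_i$ be a regular neighborhood of it. If $S_2$ is two-sided, then $\tilde a$ cuts off from $C$ a compression body with outer boundary $S_2$. This compression body is trivial, since a meridian of it would be a compressing curve of $S$ contradicting the choice of $a$. So $S_2$ is parallel to a component of $\partial N$, and we let $N_2$ be a collar of that component with $S_2$ in its interior.

Let $F_i$ be the frontier of $N_i$, and let $N'$ be the closure of $N\setminus(N_1\cup N_2)$. A neighborhood $C_1$ of $F_1\cup t\cup F_2$ in $N'$ is a compression body with a unique meridian $m$. Its complement $C^*$ is a component of $C$ cut along the disk bounded by $\tilde a$. Thus $\Sigma^*=C_1\cap C^*$ is a Heegaard surface of $N'$. The compression body $C^*$ is nontrivial. Otherwise $C$ would be obtained by attaching a single $2$--handle along $\tilde a$, and $\psi$ would fix $\tilde a$.

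Suppose that $\Sigma^*$ is weakly reducible, so that $C^*$ has a meridian $e$ disjoint from $m$. If $e=m$, or if $e$ lies in a one-holed torus bounded by $m$, then $m$ is a meridian of $C^*$. Both lifts of $a$ are then meridians of $C$, and $T_a$ is an element of infinite order in $K$. Otherwise, $e$ is an essential curve in some $F_i$ with $\chi(S_i)<0$, and it bounds a disk in $N'$ that misses $t$. Drag the endpoint of $t$ along $F_i$ to $e$, once around $e$, and back, by an isotopy preserving $N_i$ and $S_i$. The new arc can be isotoped back to $t$ across the disk, with its endpoints fixed. We obtain an element of $K$ that acts on $S_i$ by pushing a point around a nontrivial loop. It has infinite order by the Birman exact sequence.

So $\Sigma^*$ is strongly irreducible, and $N'$ is irreducible with incompressible boundary. It follows that $N$ is irreducible with incompressible boundary, and that $S_1\cup S_2$ is incompressible. Make $S_1\cup S_2$ horizontal in $J$, and choose the $N_i$ with horizontal frontier. Then $J\cap N'$ is a proper $I$--bundle in $N'$, and we apply Lemma~\ref{lem:horizontal} to it and $\Sigma^*$. We may now assume that $h$ preserves each $N_i$, each $S_i$, and $C_1$. Since $m$ is the only meridian of $C_1$, a further isotopy preserving the $N_i$ and $S_i$ makes $h$ preserve $t$. Then $h$ can be taken to preserve $S$ and the curve $a$. This contradicts Claim~\ref{claim} and completes the proof of Theorem~\ref{thm:local}.\qed

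\section{Determining the compressible pseudo-Anosov surfaces}\label{sec:main}

The incompressible case of Theorem~\ref{thm:main} is~\cite[Theorem 1.1]{MN}. In this section we prove the remaining cases, together with Theorem~\ref{thm:bicompressible}.

\subsection{A necessary condition}

Suppose that $f$ realizes $\Sigma$. After squaring, $f$ preserves the sides and the orientation of $\Sigma$. Let $\lambda$ be the attracting lamination of $\psi=f|_\Sigma$. It is badly approximable by Lemma~\ref{lem:BA}. For any meridian $m$, the curves $\psi^n(m)$ are meridians on the same side, and they converge projectively to $\lambda$. This proves necessity when $\Sigma$ compresses on both sides. When it compresses on one side only, we need the following.

\begin{lemma}\label{lem:oneside}
If $M$ is irreducible and the pseudo-Anosov surface $\Sigma$ compresses on exactly one side, then it bounds a twisted $I$--bundle on the other.
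\end{lemma}
\begin{proof}
Let $\Sigma^-$ be the incompressible copy of $\Sigma$ in the cut manifold $M\mminus\Sigma$, let $\Sigma^+$ be the other copy, and let $X$ be the component containing $\Sigma^-$. The proof of~\cite[Proposition 3.4]{MN} shows the following. A compact orientable irreducible $3$--manifold with incompressible boundary is an $I$--bundle if it has a homeomorphism that is pseudo-Anosov on some boundary component.

Suppose that $X$ is irreducible. If $\Sigma$ separates, we are done. If not, remove from $X$ the characteristic compression body of $\Sigma^+$, which is unique up to isotopy~\cite{Bon}. The component containing $\Sigma^-$ is then an $I$--bundle. But it has another boundary component of smaller genus, which is impossible.

If $X$ is reducible, then $\Sigma$ lies in a ball. So $X=X_1\#M$, where $X_1\subset S^3$ is irreducible with incompressible boundary $\Sigma$. The group $\pi_1X_1$ is freely indecomposable and contains $\pi_1\Sigma$, so $f_*$ preserves it by the Kurosh subgroup theorem. By Waldhausen~\cite{Wal}, $\psi$ extends over $X_1$. Hence $X_1$ is a twisted $I$--bundle, which cannot embed in $S^3$.
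\end{proof}

In this situation $\psi$ commutes, up to isotopy, with the involution $\tau$ of the bundle. So $\tau$ fixes the projective class of $\lambda$. Being an involution, it fixes $\lambda$ itself. This gives item~\eqref{itm:one} of Theorem~\ref{thm:main}.

\subsection{Short meridians}

For the converse, we first find meridians of bounded length all along a Teichm\"uller ray. The surgery argument is of the kind used in~\cite{CL,Ack,MS}.

\begin{lemma}\label{lem:short}
Let $q=(\lambda,\nu)$ satisfy $q_t\in\mc Q_\epsilon$ for all $t\ge0$, and suppose that $[\lambda]$ lies in the closure of a disk set $\mc D$. Then there is $L$ such that for each $t\ge0$ some $m\in\mc D$ has $|m|_{q_t}\le L$.
\end{lemma}
\begin{proof}
If not, there are $t_n\to\infty$ with $\min_{m\in\mc D}|m|_{q_{t_n}}\to\infty$. We pass to subsequences freely. Choose $\phi_n\in\Mod(\Sigma)$ with $\phi_nq_{t_n}\to q'=(\lambda',\nu')$. Then $q'_t\in\mc Q_\epsilon$ for all real $t$. So $\lambda'$ and $\nu'$ are both minimal and filling, and their supports differ. Put $\mc D_n=\phi_n\mc D$, and let $m_n$ be a shortest geodesic of $\mc D_n$ in the fixed hyperbolic metric. Then $\ell(m_n)\to\infty$.

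Since $\phi_n[\lambda]$ lies in the closure of $\mc D_n$, there are $a_n\in\mc D_n$ converging projectively to $\lambda'$. Next fix $b\in\mc D$, and put $b_n=\phi_n(b)$. We have
\[ i\bigl(b_n,\phi_n(e^{-t_n}\nu)\bigr)=e^{-t_n}i(b,\nu)\longrightarrow0. \]
So $b_n$ converges projectively to a lamination with the same support as $\nu'$.

Let the geodesics $m_n$ converge in the Hausdorff topology to a lamination $\omega$. It must cross $\lambda'$ or $\nu'$ transversely. Suppose that it crosses $\lambda'$; in the other case use $b_n$ in place of $a_n$. The Hausdorff limit of the $a_n$ contains the support of $\lambda'$, so each of its leaves accumulates on all of that support and therefore crosses $\omega$. By compactness, there is $R$ such that for large $n$ every subarc of $a_n$ of length $R$ crosses $m_n$.

Take disks bounded by $a_n$ and $m_n$ that meet only in arcs. An outermost arc in the first disk cuts off a subarc $w\subset a_n$ whose interior misses $m_n$. Thus $w$ has length at most $R$. Surgery of $m_n$ along $w$ gives two curves that bound disks. They are essential, because geodesics form no bigons. Their lengths sum to at most $\ell(m_n)+2R$, and each is at least $\ell(m_n)$. Hence $\ell(m_n)\le2R$, a contradiction.
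\end{proof}

\subsection{Producing a pseudo-Anosov map}

\begin{proposition}\label{prop:partial}
Let $\lambda$ be badly approximable.
\begin{enumerate}
\item If $[\lambda]$ lies in the closures of disk sets $\mc D^+$ and $\mc D^-$, then some pseudo-Anosov class preserves nonempty disk sets $\mc A\subset\mc D^+$ and $\mc B\subset\mc D^-$.
\item If $[\lambda]$ lies in the closure of a disk set $\mc D^+$, and $\lambda$ is invariant under a free orientation-reversing involution $\tau$, then some pseudo-Anosov class commutes with $\tau$ and preserves a nonempty disk set $\mc A\subset\mc D^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Given $\epsilon$ and $L$, call a triple $(q,\mc A,\mc B)$ \emph{admissible} if $\mc A\subset\mc D^+$ and $\mc B\subset\mc D^-$ are disk sets and, for every $t\ge0$,
\begin{itemize}
\item $q_t\in\mc Q_\epsilon$, and
\item each of $\mc A$ and $\mc B$ contains a curve $m$ with $|m|_{q_t}\le L$.
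\end{itemize}
By Lemmas~\ref{lem:BA} and~\ref{lem:short}, we can fix $\epsilon$ and $L$ for which admissible triples exist. Choose one that minimizes $\operatorname{ht}(\mc A)+\operatorname{ht}(\mc B)$, and write $q=(\lambda_0,\nu_0)$.

Along a subsequence of the positive integers, there are $\phi_n\in\Mod(\Sigma)$ with
\[ \phi_nq_n\to q',\qquad \phi_n\mc A\to\mc A',\qquad \phi_n\mc B\to\mc B'. \]
Fix $t\ge0$. Then $q'_t\in\mc Q_\epsilon$. Each $\phi_n\mc A$ contains a curve of length at most $L$ with respect to $\phi_nq_{n+t}$. These curves have bounded hyperbolic length, so one of them occurs infinitely often. It lies in $\mc A'$ and has length at most $L$ with respect to $q'_t$. The same holds for $\mc B'$.

By Lemma~\ref{lem:limit}, $\mc A'$ and $\mc B'$ are disk sets, and for large $n$ we have $\phi_n^{-1}\mc A'\subset\mc A$ and $\phi_n^{-1}\mc B'\subset\mc B$. So $\phi_n^{-1}(q',\mc A',\mc B')$ is admissible. By minimality both inclusions are equalities.

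Fix a large $n_0$. For large $n$, the class $\gamma_n=\phi_{n_0}^{-1}\phi_n$ preserves $\mc A$ and $\mc B$. The points $\gamma_nq_n$ converge in $\mc Q$, while for every curve $c$,
\[ |\gamma_nc|_{\gamma_nq_n}=|c|_{q_n}\ge e^n\, i(c,\lambda_0)\longrightarrow\infty. \]
So every curve has infinite orbit under the common stabilizer of $\mc A$ and $\mc B$. Theorem~\ref{thm:ivanov} finishes the proof.

(2) Take a $\tau$--invariant multicurve in Lemma~\ref{lem:BA}, and repeat the argument with pairs $(q,\mc A)$ in which $q$ is fixed by $\tau$. We only need to choose the $\phi_n$ to commute with $\tau$. The involution $\phi_n\tau\phi_n^{-1}$ fixes $\phi_nq_n$, and these points converge. By proper discontinuity, the involution is constant along a subsequence. If $n_1$ is the first index of that subsequence, replace $\phi_n$ by $\phi_{n_1}^{-1}\phi_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bicompressible}]
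Only sufficiency in items~\eqref{itm:both} and~\eqref{itm:one} remains, and for this $M$ need not be irreducible. Apply Proposition~\ref{prop:partial}. Let $C$ be the compression body with disk set $\mc A$. Let $C'$ be the compression body with disk set $\mc B$ in the first case, and the twisted $I$--bundle in the second. By Theorem~\ref{thm:local}, some homeomorphism of $N=C\cup C'$ is pseudo-Anosov on $\Sigma$ and is the identity on $\partial N$. After an isotopy away from $\Sigma\cup\partial N$, it is also the identity on the capping balls of the compression bodies.

The multicurves that define the compression bodies bound disks in $M\mminus\Sigma$, on the appropriate sides. Innermost circle exchanges make these disks disjoint. So $N$ minus its capping balls embeds in $M$ as a regular neighborhood of $\Sigma$ and the disks, together with the $I$--bundle in the second case. Extend the homeomorphism by the identity.
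\end{proof}

\section{Weakly reducible surfaces}\label{sec:weak}

Let $G<\Mod(\Sigma)$ be the group of classes that extend to homeomorphisms of $M$ preserving the sides of $\Sigma$. The surface is pseudo-Anosov if and only if $G$ contains a pseudo-Anosov element. A \emph{nonseparating pair} is a weakly reducing pair of two distinct nonseparating curves.

\begin{lemma}\label{lem:finiteorbit}
Let $c$ be a curve with finite $G$--orbit. Then $c$ is disjoint from both curves of every nondegenerate weakly reducing pair, and it belongs to every nonseparating pair.
\end{lemma}
\begin{proof}
Let $(a,b)$ be nondegenerate. If $a=b$, then $T_a\in G$. Otherwise, join $a$ to $b$ by an arc, and let $d$ be the third boundary curve of the resulting pair of pants. By nondegeneracy $a$, $b$ and $d$ are distinct, and $T_dT_a^{-1}T_b^{-1}\in G$ by Lemma~\ref{lem:eyeglass}. So $c$ misses all three.

Suppose that the pair is nonseparating and that $c\ne a,b$. Then $c$ is nonperipheral in a component $R$ of $\Sigma\setminus(a\cup b)$, and $R$ is adjacent to both $a$ and $b$. Choose the arc in $R$. Applying a high power of a pseudo-Anosov map of $R$ to the arc makes $d$ cross $c$, a contradiction.
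\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\eqref{itm:fill} In a degenerate pair, the boundary of the one-holed torus is a meridian on both sides. So nondegenerate pairs exist. Their curves form a $G$--invariant set, which fills if $G$ contains a pseudo-Anosov element. The converse follows from Lemma~\ref{lem:finiteorbit} and Theorem~\ref{thm:ivanov}.

\eqref{itm:four} Two such pairs have no curve in common, so Lemma~\ref{lem:finiteorbit} and Theorem~\ref{thm:ivanov} give a pseudo-Anosov element. Conversely, it is enough to find one nonseparating pair, since its image under a high power of a pseudo-Anosov element gives a second. Start with any weakly reducing pair $(a,b)$. If $a$ separates, its disk cuts its handlebody into two handlebodies. Replace $a$ by a nonseparating meridian of one of them, on the side away from $b$. Then do the same for $b$. If we end with $a=b$, replace $a$ by another nonseparating meridian disjoint from it.

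\eqref{itm:reducible} Write $\Sigma=\Sigma_1\#\Sigma_2$, with both summands of positive genus. Suppose that neither is the Heegaard torus of $S^1\times S^2$. Then each $\Sigma_i$ has distinct nonseparating meridians $a_i$ and $b_i$ on opposite sides, and~\eqref{itm:four} applies to $(a_1,b_2)$ and $(a_2,b_1)$.

So let $\Sigma_1$ be that torus, with meridian $r$. Suppose that $\Sigma_2$ is weakly reducible. If it is a torus, then the two handlebodies of $\Sigma$ have the same meridians, and~\eqref{itm:four} applies. Otherwise $\Sigma_2$ has a nonseparating pair $(a,b)$, and a further nonseparating meridian $b'\neq a,b$ on the side of $b$. Then~\eqref{itm:four} applies to $(a,b)$ and $(r,b')$.

Finally, suppose that $\Sigma_2$ is strongly irreducible. We show that every nonseparating pair $(a,b)$ contains $r$, so that $\Sigma$ is not pseudo-Anosov by~\eqref{itm:four}. Suppose that $a,b\ne r$, and put them in minimal position with $r$. Compressing along $r$ gives $\Sigma_2$ with two marked disks, $\Delta_1$ and $\Delta_2$. We make the following observation.
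\begin{quote}
Arcs of $a\cup b$ with both ends on $\Delta_1$ cannot, together with $\Delta_1$, cut off a disk containing $\Delta_2$.
\end{quote}
Indeed, by minimal position every arc leaving $\Delta_2$ would end on $\Delta_1$. Then $a\cup b$ would have more endpoints on $\Delta_1$ than on $\Delta_2$. The same holds with the disks exchanged.

If $a$ misses $r$, it is a meridian of $\Sigma_2$. Otherwise, an outermost arc in its disk gives a subarc of $a$ with both ends on one $\Delta_i$. Closing this subarc up inside $\Delta_i$ gives a curve that bounds a disk on the side of $a$. By minimal position and the observation, that curve is essential in $\Sigma_2$. We obtain a meridian from $b$ in the same way.

These two meridians are disjoint, unless both were closed up in the same $\Delta_i$, where they may cross once. By strong irreducibility they do cross once. So $\Sigma_2$ is stabilized, and being strongly irreducible it is a torus. The two subarcs now cut off a disk containing the other marked disk, contrary to the observation.
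\end{proof}

\begin{remark}
Item~\eqref{itm:one} of Theorem~\ref{thm:main} does occur. Suppose that the core $S$ of the $I$--bundle has $\chi(S)\le-2$ and has a nonseparating compressing curve $a$. The curves $d$ from Case 2 of \S\ref{sss:onesided} fill $S\setminus a$, so a curve of $\Sigma$ with finite $G$--orbit is a lift of $a$. If $S$ has two such compressing curves, then $\Sigma$ is pseudo-Anosov. An example is $\bR P^2\subset\bR P^3$ with two trivial handles added.
\end{remark}

\section{Examples of strongly irreducible pseudo-Anosov surfaces}\label{sec:examples}

Johnson and Rubinstein~\cite{JR} obtained reducible elements of Goeritz groups by sliding a tube around a one-sided surface. To prove Theorem~\ref{thm:strong}, we arrange that a single Heegaard surface comes from two different one-sided surfaces.

\subsection{The construction}

Let $B$ be the nonorientable surface with $g$ crosscaps and one boundary component. It is obtained by adding a half-twisted band to a surface $B_0$ with $g-1$ crosscaps and one boundary component. Let $V$ be the orientable $I$--bundle over $B$, which is a handlebody of genus $g$, and put $\Sigma=\partial V$. Let $\mu$ be the core of the vertical boundary annulus. Let $\mu'$ be the boundary of the vertical disk over the cocore of the band.

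The curves $\mu$ and $\mu'$ cross twice. The complement $Y$ of a regular neighborhood $Q$ of $\mu\cup\mu'$ is the orientation double cover of $B_0$. We denote its deck involution by $\tau$. Since $Y$ has two boundary components, $Q$ is a two-holed torus, in which $\mu$ and $\mu'$ have slopes $\pm1$. A quarter turn gives a homeomorphism $\sigma$ of $\Sigma$ that exchanges $\mu$ and $\mu'$ and is the identity on $Y$.

Given $\phi$ supported in $Y$, let $W$ be the handlebody whose disk set is the image of that of $V$ under $\phi\sigma$, and put $M=V\cup_\Sigma W$. Then $\mu'$ bounds a disk in $V$, and $\mu$ bounds a disk in $W$. A regular neighborhood $U$ of these two disks is a solid torus, and each component of $\partial Y$ winds twice around it. Its exterior is
\[ X=V'\cup_YW', \]
where $V'$ and $W'$ are $I$--bundles over $B_0$, with involutions $\tau$ and $\tau'=\phi\tau\phi^{-1}$. Fix a component $y$ of $\partial Y$. It misses both disks, so the splitting has distance at most two.

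\begin{lemma}\label{lem:genus}
If $\phi$ acts trivially on $H_1(Y;\bZ/2)$, then $M$ has Heegaard genus $g$.
\end{lemma}
\begin{proof}
Use $\bZ/2$ coefficients. The image of $H_1(Y)$ in $H_1(B_0)$ has dimension $g-2$. By Mayer--Vietoris, $H_1(X)$ has dimension $2(g-1)-(g-2)=g$. The meridian of $U$ meets $y$ twice, so it is homologous to $y$ in $\partial U$. The curve $y$ is null-homologous in $X$. So $H_1(M)$ has dimension $g$.
\end{proof}

\begin{lemma}\label{lem:examplepA}
The surface $\Sigma$ is pseudo-Anosov if $g\ge3$. It is also pseudo-Anosov if $g=2$ and $\phi=T_y^k$ with $|k|$ large.
\end{lemma}
\begin{proof}
Let $x_1\subset B$ be a two-sided nonseparating curve. Choose a pair of pants with boundary $x_1\cup x_2\cup\partial B$. It lifts to two pairs of pants in $\Sigma$, with boundaries $x_1^\pm\cup x_2^\pm\cup\mu$. The curves $x_j^+$ and $x_j^-$ cobound an annulus in $V$. Since $\mu$ is a meridian of $W$, the curves $x_1^\pm$ and $x_2^\pm$ cobound an annulus in $W$ for each choice of sign. Hence
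\[ T_{x_1^+}\,T_{x_1^-}^{-1}\,T_{x_2^+}^{-1}\,T_{x_2^-}\in G. \]
No cancellation occurs in this product. Indeed, $x_j^+\neq x_j^-$ because $x_j$ bounds no M\"obius band, and $x_1^\pm\ne x_2^\pm$ because $\mu$ is nonseparating. So a curve $c$ with finite $G$--orbit misses the preimage of every such $x_1$.

If $g\ge3$, then $B$ carries a pseudo-Anosov map, so these preimages fill $\Sigma\setminus\mu$. Hence $c=\mu$. The symmetric argument in $W$ gives $c=\mu'$, a contradiction.

If $g=2$, then $Y$ is an annulus with core $y$. The curve $c$ misses the preimage $\tilde x$ of $x_1$, and by symmetry it misses $T_y^k\sigma(\tilde x)$. Both multicurves cross $y$, and their relative twisting about $y$ grows with $|k|$. So for large $|k|$ the curve $c$ misses $y$. The curve $x_1$ meets the core of the M\"obius band $B_0$ once, and together they cut $B$ into a collar of $\partial B$. Thus $\mu$ is the only curve that misses $\tilde x\cup y$. Again $c=\mu$, and by symmetry $c=\mu'$. In both cases Theorem~\ref{thm:ivanov} applies.
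\end{proof}

\subsection{Genus two}

Take $\phi=T_y^k$. Then $V'$, $W'$ and $U$ are solid tori, around each of which $y$ winds twice. So $M$ is Seifert fibered over $S^2(2,2,2)$. It is spherical, and its Euler number is unbounded as $k$ varies. By Lemma~\ref{lem:genus}, $\Sigma$ has minimal genus in this irreducible manifold, so it is not reducible. A weakly reducible Heegaard surface of genus two is reducible. Hence $\Sigma$ is strongly irreducible, which proves Theorem~\ref{thm:strong} for $g=2$.

\subsection{Higher genus}

Let $g\ge3$, and let $d_Y$ be the metric on the curve graph of $Y$, which is Gromov hyperbolic~\cite{MM}. Choose a pseudo-Anosov map $\phi_0$ of $Y$ such that $\tau$ fixes neither of its laminations. This is possible because pairs of pseudo-Anosov laminations are dense in $\PML(Y)^2$. Pass to a power that acts trivially on $H_1(Y;\bZ/2)$.

Fix a large $R\ge6g+3$. The set of curves $c$ with $d_Y(c,\tau c)\le R$ accumulates at infinity only on fixed points of $\tau$. By north--south dynamics, it is disjoint from its image under $\phi_0^k$ for large $k$. Fix such a $k$, and put $\phi=T_y^j\phi_0^k$. Then
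\begin{equation}\label{eq:far}
\text{no curve $c$ satisfies both } d_Y(c,\tau c)\le R \text{ and } d_Y(c,\tau'c)\le R.
\end{equation}
A group with bounded orbits on a hyperbolic graph has an orbit of uniformly bounded diameter. So for large $R$ the dihedral group $\langle\tau,\tau'\rangle$ has unbounded orbits, and $\tau\tau'$ is pseudo-Anosov. The mapping torus of $\tau\tau'$ double covers $X$, so $X$ is hyperbolic~\cite{Th}. Varying $j$ does not change $X$. It twists the filling slope about $y$, and so gives infinitely many distinct slopes.

The next proof follows the method of~\cite{Har,BS}.

\begin{lemma}\label{lem:nosurface}
Every closed connected two-sided incompressible surface $F\subset X$ that is not boundary parallel has genus at least $g$.
\end{lemma}
\begin{proof}
Suppose that $F$ has smaller genus. Away from the cores of $V'$ and $W'$, the manifold $X$ is a product with levels $Y_t$, $0<t<1$. Isotope $F$ to meet the cores in essential curves and to be in Morse position with respect to $t$. Call a curve of $F\cap Y_t$ \emph{good} if it is essential and nonperipheral in $Y_t$. Fix two \emph{end levels} close to the cores. In these, $F\cap Y_t$ is invariant under $\tau$ and $\tau'$ respectively.

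Good curves are essential in $F$ and pairwise disjoint, so they lie in at most $3g$ isotopy classes in $F$. If two of them are isotopic in $F$, then either they are isotopic in $Y$, or each is isotopic in $Y$ to a curve in an end level. Moreover, the curves just before and just after a critical level are disjoint in $Y$. So if every regular level contained a good curve, some path of length at most $3g+1$ in the curve graph would join curves in the two end levels. This contradicts~\eqref{eq:far}.

Hence some regular level $Y_t$ has no good curve. After an isotopy, $F\cap Y_t$ consists of peripheral curves. Each piece of $F$ is then an incompressible surface in an $I$--bundle, whose boundary can be pushed into the vertical boundary. By~\cite{Wal}, it is an annulus parallel to the vertical boundary or a horizontal copy of $Y$. So $F$ consists of $n$ copies of $Y$, together with annuli in a collar of $\partial X$. If $n=0$, then $F$ is boundary parallel. If $n=1$, then $F$ is isotopic to the boundary of the handlebody $V'$ or $W'$, and is compressible. If $n\ge2$, then $\chi(F)\le8-4g$, so $F$ has genus at least $2g-3\ge g$.
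\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong} for $g\ge3$]
By Thurston's hyperbolic Dehn surgery theorem~\cite{Th}, $M$ is hyperbolic for all but finitely many $j$, and infinitely many volumes occur. By Hatcher~\cite{Hat}, for all but finitely many $j$ the filling slope is not the boundary slope of an essential surface in $X$. Take $j$ with both properties.

By Lemma~\ref{lem:genus}, $\Sigma$ has minimal genus, so it is not reducible. If it were weakly reducible, then by Casson and Gordon~\cite{CG} it would compress to a two-sided incompressible surface of positive genus less than $g$. By the choice of $j$, this surface could be isotoped into $X$, contradicting Lemma~\ref{lem:nosurface}. So $\Sigma$ is strongly irreducible. It is pseudo-Anosov by Lemma~\ref{lem:examplepA}.
\end{proof}

The proof of Theorem~\ref{thm:bicompressible} uses the compactness that bad approximability provides. We do not know whether a weaker condition on the lamination would suffice.

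\begin{question}
Suppose that some minimal filling lamination is a limit of meridians on both sides of $\Sigma$. Must $\Sigma$ be pseudo-Anosov?
\end{question}

\end{document}
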